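\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\SBM}{\mathrm{SBM}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bt}{\boldsymbol{\theta}}

\begin{document}
\title{\bf Complementarities and Block Structure in Decentralized Network Formation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I study the long-run behavior of a network whose links are revised by myopic agents subject to payoff shocks. When links are strategic complements, a large network is close to a stochastic block model for typical values of a link subsidy, \textit{whether or not the game has a potential} and however many equilibria it has. The error has the optimal order $N^{-1/2}$. For potential games, I identify the block model through a finite-dimensional problem, correcting and extending a theorem of Betancourt (2025). Phase transitions survive without a potential, but block-level incentives no longer determine where they occur.
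\end{abstract}

\section{Introduction}
The agents who build an economic structure seldom gain equally from it. Firms along a supply chain earn different margins, and an introduction may matter more to one party than to the other. Yet the main tools for studying large, evolving networks assume such asymmetries away. They require a potential game, so that the long-run distribution of the network is a Gibbs measure that can be written down.

Betancourt (2025) shows how restrictive this is: a potential exists exactly when everyone who contributes a link to a structure values that structure equally. His main result (Theorem 1 there) concerns potential games with logit shocks and finitely many types of agents. It states that if recurring structures, or \textit{motifs}, have positive values and neighborhood utilities are concave, then the network approaches a stochastic block model whose parameters maximize an entropy-adjusted potential. He asks whether such results, and the phase transitions they produce, extend beyond potential games.

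The main contribution of this paper is to remove the potential. Suppose that links are complements and that each link has a small effect on decisions outside its own pair of agents. I show that, on average over a link subsidy, the stationary network is within distance $O(N^{-1/2})$ of a network with independent pairs (Theorem \ref{thm:indep}). This needs no types, no logit shocks and no bound that makes interactions weak in the aggregate. In motif games, where the value of a motif may now be divided arbitrarily among its members, the network is close to the block model of a single stable equilibrium (Theorem \ref{thm:sbm}). The rate cannot be improved.

Without a potential there is no partition function to analyze. In its place I prove that the stationary variance of an increasing statistic is small compared with its response to the subsidy. A bounded statistic cannot respond strongly at many subsidies, so it must be concentrated at most of them.

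For potential games, the same argument identifies the limit (Theorem \ref{thm:potential}). Here it turns out that Betancourt's theorem needs two corrections. It fails for motifs with reciprocated links, and I give the formula that covers them. It also fails for some concave neighborhood utilities, and I give a counterexample and a condition under which the conclusion holds.

Finally, phase transitions persist without a potential (Proposition \ref{prop:transitions}). One might hope for a formula that locates them in terms of block-level incentives, as the entropy-adjusted potential does. I show that no such formula exists (Proposition \ref{prop:selection}). One question remains open: in a non-potential game with several stable equilibria, I prove convergence to a particular one only along subsequences of population sizes.

\subsection{Related Literature}
The model is that of Betancourt (2025), which builds on Mele (2017). With a potential and logit shocks, it generates an exponential random graph model (ERGM). Chatterjee and Diaconis (2013) proved that undirected ERGMs with positive interactions resemble Erd\H{o}s--R\'enyi graphs, and Bhamidi, Bresler and Sly (2011) studied their dynamics. Magnanini (2026) obtains a finite-dimensional variational problem for the edge--triangle model with types. Bhattacharya, Dionigi, Ganguly and Zucal (2026) treat edges with several states. Reinert and Ross (2019) and Winstein (2026) show that, away from criticality, each phase of a homogeneous ERGM with positive interactions differs from an Erd\H{o}s--R\'enyi graph in order $N^{3/2}$ edges. This is the rate obtained here. All of these results concern Gibbs measures.

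Outside potential games, Hofbauer and Sandholm (2007) and Bena\"im and Faure (2012) study noisy adjustment in supermodular games through finite-dimensional differential equations. Candogan, Ozdaglar and Parrilo (2013) compare logit dynamics in a fixed game with those of a nearby potential game. I know of no earlier result that gives a block structure for the stationary law of non-reversible network dynamics with several equilibria.

Several tools are borrowed. Monotone couplings are standard (Holley, 1974; Liggett, 1985), as is the formula for the derivative of a stationary law (Schweitzer, 1968). Deducing a sharp threshold from small influences goes back to Russo (1982). Comparing two laws through their dynamics is the approach of Reinert and Ross (2019), and the duality used for Theorem \ref{thm:potential} is that of Bobkov and G\"otze (1999). Treating the two links of a pair as one variable follows Holland and Leinhardt (1981) and Diaconis and Janson (2008).

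\section{A Static Network Formation Game}
\subsection{Strategies and payoffs}
There are $N$ agents. A \textit{link} $e=ij$ is an ordered pair of distinct agents and is controlled by $i$. Its reverse is $\bar e=ji$, and $[e]=\{e,\bar e\}$ is its \textit{pair}. A network $g\in{\cal G}_N$ is a set of links, and $g_e=\mathbf 1\{e\in g\}$. Agent $i$ receives $U_i(g)$, plus a subsidy $s\in\mathbb R$ for each of her links. Equivalently, $-s$ is a common cost of linking.

For a function $\phi$ on ${\cal G}_N$, let $\nabla_e\phi(g)=\phi(g\cup\{e\})-\phi(g\setminus\{e\})$. I call $\phi$ \textit{increasing} if $\nabla_e\phi\ge0$ for all $e$. The \textit{marginal utility} of $e=ij$ is $M_e=\nabla_eU_i$. The game has a \textit{potential} $\Phi$ if $M_e=\nabla_e\Phi$ for every $e$.

\subsection{Complementarities}
Let $c_{ef}=\max_g|\nabla_fM_e(g)|$ for $f\notin[e]$, and let $c_{ef}=0$ for $f\in[e]$. Fix a constant $K\ge1$.

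\begin{assumption}\label{A:comp}
Every $M_e$ is increasing.
\end{assumption}

\begin{assumption}\label{A:diffuse}
For all links $e$ and $f$, we have $|M_e|\le K$, $c_{ef}\le K/N$, $\sum_{f'}c_{ef'}\le K$ and $\sum_{e'}c_{e'f}\le K$.
\end{assumption}

Since $K$ is arbitrary, aggregate feedback can be strong enough to support many equilibria. The effect of $\bar e$ on $M_e$ need not be small.

\begin{example}\label{ex:chain}
A supply chain is a directed path through $\ell\ge3$ firms. For each chain, the firm in position $k<\ell$ earns $a_k/N^{\ell-2}$, where $a_k\ge0$. Both assumptions hold. For $N\ge\ell$, there is a potential only if $a_1=\dots=a_{\ell-1}$.
\end{example}

\section{Dynamic Network Formation}
\subsection{Stochastic meeting of agents}
Agent $i$ meets $j$ at Poisson rate $\lambda_{ij}$. She then draws a payoff shock and chooses the state of $e=ij$. If the network is $g$, the link is present afterwards with probability $F(M_e(g)+s)$, where $F$ is the distribution function of the shock.\footnote{Betancourt's noise factor $(1-\sigma)/\sigma$ is absorbed into the utilities. His shocks give the logistic function $F(x)=1/(1+e^{-x})$. He also lets meeting rates depend on the rest of the network. Theorem \ref{thm:potential} covers that case, because the Gibbs measure does not depend on the rates.}

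\begin{assumption}\label{A:meet}
The rates $\lambda_e$ are constants in $[1/K,K]$, and $F$ is continuously differentiable with $F'>0$.
\end{assumption}

The network $G_t$ is an irreducible Markov chain, in general not reversible. Let $\pi_s$ be its stationary law and let $T_t\phi(g)=\E[\phi(G_t)\mid G_0=g]$. I write $\pi(\phi)$ for an expectation, and $\rho_N(s)=N^{-2}\pi_s(|g|)$ for the expected density. The distance between two laws is
\[
d(\pi,\nu)=N^{-2}\min\E|G\,\triangle\,G'|,
\]
where the minimum is over couplings of $G\sim\pi$ and $G'\sim\nu$. Convergence in $d$ implies convergence in the cut metric of graph limit theory.

Throughout, $I$ is a compact interval of subsidies. The letter $C$ denotes constants that may depend on $K$, $F$, $I$ and the primitives of Section \ref{sec:large}, but not on $N$.

\subsection{Fluctuations and responses}
Assumptions \ref{A:comp}--\ref{A:meet} are in force in this subsection. The first lemma compares the game with others that have the same $\lambda$ and $F$.

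\begin{lemma}\label{lem:compare}
If $\phi$ is increasing, then so is $T_t\phi$. Moreover, let $\pi'$ be the stationary law of any game $M'$ with subsidy $s'$ such that
\[
M_e+s^-\le M'_e+s'\le M_e+s^+\quad\text{for all }e.
\]
Then $\pi_{s^-}$, $\pi'$ and $\pi_{s^+}$ can be coupled so that $G^-\subseteq G'\subseteq G^+$. Any two such laws $\pi'$ are within distance $\rho_N(s^+)-\rho_N(s^-)$ of each other.
\end{lemma}

The next lemma says that one link has little effect on the distribution of the future network. The bound is uniform in time, even when the process takes exponentially long to move between equilibria.

\begin{lemma}\label{lem:influence}
Let $\phi:{\cal G}_N\to[0,1]$ satisfy $|\nabla_e\phi|\le\eta$ for all $e$. Then $|\nabla_fT_t\phi|\le CN^{-1/2}+2\eta$ for all $f$, all $t\ge0$ and all $s\in I$.
\end{lemma}

The reason is that a link is soon revised again. Until then, it shifts other decisions by amounts whose squares sum to $O(1/N)$, which is too little to be detected statistically.

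\begin{proposition}\label{prop:fr}
Let $s\in I$.
\begin{enumerate}
\item[(i)] If $\phi:{\cal G}_N\to[0,1]$ satisfies $0\le\nabla_e\phi\le\eta$ for all $e$, then
\[
\Var_{\pi_s}(\phi)\le C\,(N^{-1/2}+\eta)\,\frac{d}{ds}\pi_s(\phi).
\]
\item[(ii)] If $\xi:{\cal G}_N\to\mathbb R$ satisfies $0\le\nabla_e\xi\le K/N$ for all $e$, then
\[
\pi_s\big(|\xi-\pi_s(\xi)|\big)\le CN^{-1/2}\Big(1+\frac{d}{ds}\pi_s(\xi)\Big).
\]
\end{enumerate}
\end{proposition}

I apply this to marginal utilities. For $x\in\{0,1\}$, let $M_e^x(g)$ be the value of $M_e$ when $\bar e$ is put in state $x$, and let $m_e^x(s)=\pi_s(M_e^x)$. Consider the process in which $M_e(g)$ is replaced by the number $m_e^x(s)$, with $x=g_{\bar e}$. Its pairs evolve as independent four-state chains. Let $\nu_s$ be its stationary law, and define
\[
\delta_e(s)=N^{-1/2}\Big(1+\sum_{f\in[e]}\sum_{x\in\{0,1\}}\frac{d}{ds}m_f^x(s)\Big).
\]

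\begin{theorem}\label{thm:indep}
For every $s\in I$, there is a coupling of $\pi_s$ and $\nu_s$ under which the two networks differ on each pair $[e]$ with probability at most $C\delta_e(s)$. Consequently, for all $e$ and $x$,
\[
\int_I d(\pi_s,\nu_s)\,ds\le \frac{C}{\sqrt N}
\qquad\text{and}\qquad
\int_I\big|m_e^x(s)-\nu_s(M_e^x)\big|\,ds\le \frac{C}{\sqrt N}.
\]
\end{theorem}

The first bound says that pairs are nearly independent. The second says that $\nu_s$ is nearly an equilibrium, since the incentives it generates are close to those that define it. No two agents need be alike.

\section{Large Dense Networks}\label{sec:large}
\subsection{Motifs and kernels}
Each agent $i$ now has a type $\theta_i$ in a finite set $\Theta$. The type shares ${\bf w}^N$ converge to a vector ${\bf w}$ with positive entries. Set $\varepsilon_N=N^{-1/2}+|{\bf w}^N-{\bf w}|$. Meeting rates depend only on the two types, and not on $N$.

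A \textit{motif} $m$ is a network on the nodes $1,\dots,n_m$. Fix a finite set ${\cal M}$ of motifs. The agent in position $k$ of motif $m$ attaches to it a value $a_{m,k}(\bt)$, which may depend on the types $\bt\in\Theta^{n_m}$ of its members. Let ${\bf z}_i(g)\in\mathbb R^\Theta$ count the links of $i$ by the type of their target. Utilities are
\begin{equation}\label{eq:utility}
U_i(g)=\sum_{m\in{\cal M}}N^{2-n_m}\sum_{\varphi}\sum_{k:\,\varphi(k)=i}a_{m,k}(\bt_\varphi)\,\mathbf 1\{\varphi(m)\subseteq g\}+N u_{\theta_i}\big({\bf z}_i(g)/N\big).
\end{equation}
Here $\varphi$ runs over injective maps from the nodes of $m$ to the agents, and $\bt_\varphi$ lists the types of the images.

\begin{definition}
This is a \textit{complementary motif game} if $a_{m,k}\ge0$ whenever $|m|>1$, and each $u_\theta$ is $C^2$ on $[0,1]^\Theta$ with nonnegative second partial derivatives.
\end{definition}

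Betancourt's motif utilities are the case in which $a_{m,k}$ depends on neither the types nor the source node $k$. Any linear $u_\theta$ is allowed. Concave $u_\theta$ are discussed in Section \ref{sec:potential}.

A \textit{kernel} $P$ assigns to each $(\theta,\theta')$ a law $P_{\theta\theta'}$ on $\{0,1\}^2$, with $P_{\theta\theta'}(x,y)=P_{\theta'\theta}(y,x)$. In the block model $\SBM_N(P)$, pairs are independent and $(g_{ij},g_{ji})$ has law $P_{\theta_i\theta_j}$. As coordinates for $P$, I use the link probabilities $\psi_{\theta\theta'}=P_{\theta\theta'}(1,0)+P_{\theta\theta'}(1,1)$ and the mutual-link probabilities $\mu_{\theta\theta'}=P_{\theta\theta'}(1,1)$. Kernels are ordered coordinatewise.

Let $b[m,\bt;P]$ be the product, over the pairs of nodes joined in $m$, of $\mu_{\theta_k\theta_l}$ if both $kl$ and $lk$ are in $m$, and of $\psi_{\theta_k\theta_l}$ if only $kl$ is. Let ${\bf z}_\theta(P)=(w_{\theta'}\psi_{\theta\theta'})_{\theta'\in\Theta}$. The \textit{block-level marginal utility} is
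\begin{align}\label{eq:Mbar}
\bar M^x_{\theta\theta'}(P)={}&\sum_{m\in{\cal M}}\sum_{kl\in m}\chi_{m,kl}(x)\sum_{\bt:\,\theta_k=\theta,\ \theta_l=\theta'}a_{m,k}(\bt)\Big(\prod_{r\ne k,l}w_{\theta_r}\Big)b[m\setminus\{kl,lk\},\bt;P]\nonumber\\
&+\partial_{\theta'}u_\theta({\bf z}_\theta(P)),
\end{align}
where $\chi_{m,kl}(x)=x$ if $lk\in m$, and $\chi_{m,kl}(x)=1$ otherwise. Let $R_s(P)_{\theta\theta'}$ be the stationary law of a single pair whose two links are revised using $\bar M^x_{\theta\theta'}(P)$ and $\bar M^x_{\theta'\theta}(P)$.

\begin{definition}
A kernel is an \textit{equilibrium} at $s$ if $P=R_s(P)$. It is \textit{stable} if the Jacobian $DR_s(P)$ has spectral radius less than $1$. The set of equilibria is ${\cal E}(s)$.
\end{definition}

Equilibria exist by Brouwer's theorem. If no motif contains a mutual link, then the two links of a pair are independent in equilibrium, and the condition reads $\psi_{\theta\theta'}=F(\bar M_{\theta\theta'}(\psi)+s)$. This is a quantal response equilibrium (McKelvey and Palfrey, 1995).

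\subsection{The limiting network}
Write $\pi^N_s$ for the stationary law with $N$ agents. By symmetry, the law of a pair under $\pi_s^N$ depends only on the two types. These laws form a kernel $P^N(s)$.

\begin{theorem}\label{thm:sbm}
Consider any complementary motif game.
\begin{enumerate}
\item[(i)] For every compact interval $I$,
\[
\int_I d\big(\pi^N_s,\SBM_N(P^N(s))\big)\,ds\le \frac{C}{\sqrt N},\qquad
\int_I\min_{P\in{\cal E}(s)}d\big(\pi^N_s,\SBM_N(P)\big)\,ds\to0.
\]
\item[(ii)] Every sequence $N\to\infty$ has a subsequence along which $P^N(\cdot)$ converges pointwise to a nondecreasing function $P(\cdot)$. At every continuity point $s$ of this function, and so for all but countably many $s$, we have $P(s)\in{\cal E}(s)$ and
\[
d\big(\pi^N_s,\SBM_N(P(s))\big)\to0
\]
along the subsequence. For almost every $s$, the equilibrium $P(s)$ is stable and this distance is $O(\varepsilon_N)$, with a constant that depends on $s$.
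\item[(iii)] If ${\cal E}(s)=\{P\}$, then $d(\pi_s^N,\SBM_N(P))\to0$ along the full sequence.
\end{enumerate}
\end{theorem}

Two things could have gone wrong. The process might divide its time among several equilibria, or agents of the same type might separate into groups that behave differently. The theorem confines both to exceptional subsidies.

Exceptional subsidies do occur. In the \textit{out-star game}, there is one type, $F$ is logistic, and $M_{ij}$ is $\beta/N$ times the number of other links of $i$. For $\beta>4$ and $s=-\beta/2$, agents' degrees are independent and bimodal (see Aristoff and Zhu, 2018). The same game shows that the rate is optimal.

\begin{proposition}\label{prop:rate}
In the out-star game with $\beta=1$, for every $s$,
\[
\liminf_{N\to\infty}\sqrt N\,\inf_\nu d(\pi_s^N,\nu)>0,
\]
where the infimum is over all laws with independent pairs.
\end{proposition}

By Fatou's lemma, the integrated bounds of order $N^{-1/2}$ on $d$ are also optimal.

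\subsection{Potential games}\label{sec:potential}
Suppose now that $F$ is logistic and that $a_{m,k}=a_m$ for every node $k$ with an outgoing link in $m$. The game then has the potential
\[
\Phi_N(g)=\sum_{m\in{\cal M}}N^{2-n_m}\sum_\varphi a_m(\bt_\varphi)\mathbf 1\{\varphi(m)\subseteq g\}+\sum_iNu_{\theta_i}({\bf z}_i(g)/N).
\]
Detailed balance gives $\pi_s^N(g)=\exp\{\Phi_N(g)+s|g|-N^2\zeta_N(s)\}$, where $\zeta_N(s)$ is the scaled normalization constant. With $H$ denoting Shannon entropy, define
\begin{align*}
\Gamma_s(P)={}&\sum_{m\in{\cal M}}\sum_{\bt}a_m(\bt)\Big(\prod_rw_{\theta_r}\Big)b[m,\bt;P]+\sum_\theta w_\theta u_\theta({\bf z}_\theta(P))\\
&+\sum_{\theta,\theta'}w_\theta w_{\theta'}\Big(s\psi_{\theta\theta'}+\tfrac12H(P_{\theta\theta'})\Big).
\end{align*}

\begin{theorem}\label{thm:potential}
Consider a complementary motif game of this form.
\begin{enumerate}
\item[(i)] For every $s$, $\zeta_N(s)\to\zeta(s):=\max_P\Gamma_s(P)$.
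\item[(ii)] The maximizer $P^*$ is unique if and only if $\zeta$ is differentiable at $s$, which holds for all but countably many $s$. In that case $d(\pi_s^N,\SBM_N(P^*))\to0$. For almost every $s$, this distance is $O(\varepsilon_N)$.
\item[(iii)] Fix $s$ and a maximizer $P^*$. Replace each $u_\theta$ by a continuous function $\tilde u_\theta\le u_\theta$ that agrees with it at ${\bf z}_\theta(P^*)$. Then (i) holds at $s$ for the new game. If $P^*$ is the unique maximizer of $\Gamma_s$, the new stationary law is also at vanishing distance from $\SBM_N(P^*)$.
\end{enumerate}
\end{theorem}

If no motif contains a mutual link, then $\mu$ enters $\Gamma_s$ only through the entropy. The optimum then has $\mu_{\theta\theta'}=\psi_{\theta\theta'}\psi_{\theta'\theta}$, and $\Gamma_s$ reduces to Betancourt's entropy-adjusted potential. With mutual links the two formulas can differ, as Section \ref{sec:trade} shows.

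Part (iii) covers concave neighborhood utilities whenever the optimal kernel remains optimal after they are replaced by supporting planes at that kernel. Some condition is needed, because diminishing returns make links substitutes.

\begin{proposition}\label{prop:concave}
Take two types with shares $(1/3,2/3)$, logistic $F$ and $s=0$. Let the only motif be $\{13,23\}$, with $a_m=a/2$, and let $u_\theta({\bf z})=-a|z_1-z_2|$. If $a>12\log2$, then $\liminf_N\zeta_N(0)>\max_P\Gamma_0(P)$, and $\inf_Pd(\pi_0^N,\SBM_N(P))$ stays bounded away from zero.
\end{proposition}

Here $u_\theta({\bf z})=2a\min(z_1,z_2)-az_1-az_2$ is homogeneous of degree one, and is the sum of a linear function and an increasing concave one. The game therefore meets the hypotheses of Theorem 1 in Betancourt (2025) and contradicts its formula.\footnote{The proof there uses the inequality $\int(H(h)+\kappa h)\le H(\|h\|_n)+\kappa\|h\|_n$. This fails when $n>1$, $h$ is a nonconstant indicator function and $\kappa$ is sufficiently negative. Lubetzky and Zhao (2015) study the related breaking of symmetry in large deviations.}

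\subsection{Phase transitions}
A \textit{phase transition} is a jump of a limit $P(\cdot)$ from Theorem \ref{thm:sbm}.

\begin{proposition}\label{prop:transitions}
Consider a complementary motif game.
\begin{enumerate}
\item[(i)] Suppose that, along some sequence, its limiting density jumps from $\rho_-$ to $\rho_+$ at $s_0$. Let $M'$ be any game with the same $\lambda$ and $F$ such that $|M'_e-M_e|\le\epsilon$ for all $e$. Along that sequence, the expected density of $M'$ is at most $\rho_-+o(1)$ for $s<s_0-\epsilon$, and at least $\rho_+-o(1)$ for $s>s_0+\epsilon$.
\item[(ii)] Suppose that there is one type and no motif contains a mutual link. Let $S(\psi)=F^{-1}(\psi)-\bar M(\psi)$. If $S$ is strictly increasing on $(0,1)$, there is no phase transition. Otherwise, every limit $P(\cdot)$ has one.
\end{enumerate}
\end{proposition}

In part (i), the perturbed game needs no potential, symmetry or complementarities. This confirms, for complementary motif games, Betancourt's suggestion that sharp changes in density survive small departures from a potential game. Part (ii) allows large departures.

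\medskip\noindent\textbf{Example \ref{ex:chain} (continued).} In the supply chain game, $\bar M(\psi)=A\psi^{\ell-2}$ with $A=\sum_ka_k$. With logistic shocks, $S'(\psi)<0$ exactly when $A(\ell-2)\psi^{\ell-2}(1-\psi)>1$. Maximizing over $\psi$ shows that there is a phase transition if and only if
\[
A>\Big(\frac{\ell-1}{\ell-2}\Big)^{\ell-1},
\]
however the surplus is divided along the chain.
\medskip

In a potential game, $\bar M$ determines $\Gamma_s$ up to a constant, and hence determines which equilibrium is selected. This is false in general.

\begin{proposition}\label{prop:selection}
There are two complementary motif games with one type, the same motif, unit meeting rates, logistic shocks and the same function $\bar M$, such that for every $s\in[0,1/10]$,
\[
\limsup_N\rho_N(s)\le 2/3\ \text{ in the first},\qquad \liminf_N\rho_N(s)\ge 3/4\ \text{ in the second}.
\]
\end{proposition}

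In the second game, a small group of highly connected agents can set off a cascade. The function $\bar M$ describes only networks in which agents of a given type look alike, so it does not register this route between equilibria.

\section{A Simple Model of Trade}\label{sec:trade}
Reciprocity has a different effect from larger motifs. In the trade model of Betancourt (2025), a firm pays $c$ for each of its links and gains $v$ when the link is reciprocated. With logistic shocks and $s=0$, Theorem \ref{thm:potential} gives
\[
P^*(x,y)\propto e^{vxy-c(x+y)},\qquad \zeta=\tfrac12\log\big(1+2e^{-c}+e^{v-2c}\big).
\]
This can be checked directly, since pairs are exactly independent for every $N$ (Holland and Leinhardt, 1981; Yin and Zhu, 2016).

Betancourt's formula instead gives $\max_\psi\{v\psi^2/2-c\psi+H(\psi)\}$, where $H(\psi)$ is the entropy of a Bernoulli variable. Along the line $v=2c$, this tends to $0$ as $c\to\infty$, whereas $\zeta\ge\frac12\log2$. The true density is analytic in $(v,c)$, so the jump reported there at $v=2c$ does not occur. The discrepancy arises because link probabilities do not determine the frequency of mutual links.

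The same conclusion holds when costs depend on distance and partners gain unequally, although there is then no potential. With only such bilateral terms, $\bar M^x$ does not depend on $P$, so the equilibrium is unique and continuous in the parameters. A phase transition requires feedback across pairs, such as the resale chains of Example \ref{ex:chain}.

\section{Conclusion}
Complementarity between links is enough to make a large network behave like a block model. A potential adds a rule for choosing among equilibria, and Proposition \ref{prop:selection} shows that no rule based on block-level incentives applies to all complementary games.

I have not shown that the subsequence in Theorem \ref{thm:sbm}(ii) can be dropped for a non-potential game with several stable equilibria. The network is near one of them for most subsidies, but the proof does not exclude that the subsidy at which it switches drifts with $N$. Settling this seems to require comparing the costs of rare transitions through networks that are not block models.

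\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Aristoff, D. and L. Zhu (2018). On the phase transition curve in a directed exponential random graph model. \textit{Advances in Applied Probability} 50.

Bena\"im, M. and M. Faure (2012). Stochastic approximation, cooperative dynamics and supermodular games. \textit{Annals of Applied Probability} 22.

Betancourt, J. M. (2025). The strength of local structures in decentralized network formation. arXiv:2510.10997, version dated November 2025.

Bhamidi, S., G. Bresler and A. Sly (2011). Mixing time of exponential random graphs. \textit{Annals of Applied Probability} 21.

Bhattacharya, B. B., P. Dionigi, A. Ganguly and G. Zucal (2026). Colorful exponential random graph models. arXiv:2608.31130.

Bobkov, S. G. and F. G\"otze (1999). Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \textit{Journal of Functional Analysis} 163.

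Candogan, O., A. Ozdaglar and P. A. Parrilo (2013). Dynamics in near-potential games. \textit{Games and Economic Behavior} 82.

Chatterjee, S. and P. Diaconis (2013). Estimating and understanding exponential random graph models. \textit{Annals of Statistics} 41.

Diaconis, P. and S. Janson (2008). Graph limits and exchangeable random graphs. \textit{Rendiconti di Matematica} 28.

Hofbauer, J. and W. H. Sandholm (2007). Evolution in games with randomly disturbed payoffs. \textit{Journal of Economic Theory} 132.

Holland, P. W. and S. Leinhardt (1981). An exponential family of probability distributions for directed graphs. \textit{Journal of the American Statistical Association} 76.

Holley, R. (1974). Remarks on the FKG inequalities. \textit{Communications in Mathematical Physics} 36.

Liggett, T. M. (1985). \textit{Interacting Particle Systems}. Springer.

Lubetzky, E. and Y. Zhao (2015). On replica symmetry of large deviations in random graphs. \textit{Random Structures \& Algorithms} 47.

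Magnanini, E. (2026). ERGMs on block models. arXiv:2602.16604.

McKelvey, R. D. and T. R. Palfrey (1995). Quantal response equilibria for normal form games. \textit{Games and Economic Behavior} 10.

Mele, A. (2017). A structural model of dense network formation. \textit{Econometrica} 85.

Reinert, G. and N. Ross (2019). Approximating stationary distributions of fast mixing Glauber dynamics, with applications to exponential random graphs. \textit{Annals of Applied Probability} 29.

Russo, L. (1982). An approximate zero-one law. \textit{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 61.

Schweitzer, P. J. (1968). Perturbation theory and finite Markov chains. \textit{Journal of Applied Probability} 5.

Winstein, V. (2026). Wasserstein distances between ERGMs and Erd\H{o}s--R\'enyi models. arXiv:2601.14170.

Yin, M. and L. Zhu (2016). Reciprocity in directed networks. \textit{Physica A} 447.
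\par}

\appendix
\numberwithin{equation}{section}
\begin{center}\Large\textbf{Appendix}\end{center}
\section{Proofs}
Attach to each meeting an independent uniform \textit{mark} in $[0,1]$. The link $e$ is made present if its mark is at most $F(M_e(g)+s)$. Choose $\kappa>0$ so that $\kappa\le F\le1-\kappa$ and $\kappa\le F'\le1/\kappa$ on $I+[-K,K]$.

Say that a pair is \textit{reset} in a time interval of length one if each of its two links has exactly one meeting there, with mark at most $\kappa$. This has probability at least $p_0=(\kappa e^{-K}/K)^2$. At the end of such an interval both links are present, whatever the rest of the network has done.

\subsection{Proofs of Lemmas}
\subsubsection{Proof of Lemma \ref{lem:compare}}
Run all processes with the same meetings and marks. If $G^-\subseteq G'\subseteq G^+$ just before a meeting of $e$, then
\[
M_e(G^-)+s^-\le M_e(G')+s^-\le M'_e(G')+s'\le M_e(G')+s^+\le M_e(G^+)+s^+.
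\]
The inclusions therefore hold after the meeting. Taking identical games and ordered initial networks shows that $T_t$ preserves increasing functions.

For the stationary laws, start from a common network and take a limit point of the joint law as $t\to\infty$. Two intermediate games can be run together in this way, and their networks differ only within $G^+\setminus G^-$. \qed

\subsubsection{Proof of Lemma \ref{lem:influence}}
Fix $f$ and $g$. Consider a chain with state $(Y,A,A')$, where $Y$ records the links outside $[f]$, and $A$ and $A'$ are two copies of the state of $[f]$. Initially $(Y,A)=g\cup\{f\}$ and $(Y,A')=g\setminus\{f\}$. The two copies share meetings and marks. The first is revised according to the network $(Y,A)$, and the second according to $(Y,A')$.

Define two laws for this chain. Under $\mathbb P$, the links in $Y$ are revised according to $(Y,A)$. Under $\mathbb P'$, they are revised according to $(Y,A')$. Then $(Y,A)$ under $\mathbb P$ is the network process started at $g\cup\{f\}$, and $(Y,A')$ under $\mathbb P'$ is the process started at $g\setminus\{f\}$.

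Once $A=A'$, the copies remain equal. A reset makes them equal, so the first time $\tau$ at which they agree has $\E\tau\le1/p_0$.

The two laws have the same initial state and differ only in the rates $r_e$ and $r'_e$ at which links $e\notin[f]$ switch. These rates are at least $\kappa/K$, coincide after time $\tau$, and satisfy $|r_e-r_e'|\le C(c_{ef}+c_{e\bar f})$. The likelihood ratio formula for finite Markov jump processes gives the relative entropy on $[0,t]$:
\begin{align*}
\KL(\mathbb P\,\|\,\mathbb P')&=\E\int_0^t\sum_{e\notin[f]}\Big(r_e\log\frac{r_e}{r_e'}-r_e+r_e'\Big)du
\le\E\int_0^t\sum_{e\notin[f]}\frac{(r_e-r_e')^2}{r'_e}\,du\\
&\le C\,\E[\tau]\sum_e(c_{ef}+c_{e\bar f})^2\le \frac CN .
\end{align*}
The last step uses Assumption \ref{A:diffuse}. By Pinsker's inequality, the expectations of $\phi(Y_t,A_t)$ under $\mathbb P$ and $\mathbb P'$ differ by at most $CN^{-1/2}$. Finally, $|\phi(Y_t,A_t)-\phi(Y_t,A_t')|\le2\eta$. \qed

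\subsection{Proof of Proposition \ref{prop:fr}}
The generator of the process is
\[
L_s\phi(g)=\sum_f\lambda_f\big(F(M_f(g)+s)-g_f\big)\nabla_f\phi(g).
\]
Let $r_f(g)\le\lambda_f$ be the rate at which $f$ switches. For any function $v$, we have $L_s(v^2)-2vL_sv=\sum_fr_f(\nabla_fv)^2$. Since $\pi_sL_s=0$, differentiating $\pi_s((T_t\phi)^2)$ in $t$ and integrating gives
\begin{equation}\label{eq:var}
\Var_{\pi_s}(\phi)=\int_0^\infty\sum_f\pi_s\big(r_f\,(\nabla_fT_t\phi)^2\big)\,dt.
\end{equation}

The law $\pi_s$ is a rational function of the transition rates, so it is $C^1$ in $s$. The function $v=\int_0^\infty(T_t\phi-\pi_s(\phi))\,dt$ solves $L_sv=\pi_s(\phi)-\phi$. Differentiate the identity $\pi_sL_s=0$ in $s$ and apply the result to $v$. This gives
\begin{equation}\label{eq:resp}
\frac d{ds}\pi_s(\phi)=\pi_s\big((\partial_sL_s)v\big)=\int_0^\infty\sum_f\lambda_f\,\pi_s\big(F'(M_f+s)\,\nabla_fT_t\phi\big)\,dt.
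\end{equation}
By Lemmas \ref{lem:compare} and \ref{lem:influence}, $0\le\nabla_fT_t\phi\le CN^{-1/2}+2\eta$. Use the upper bound on one factor of the square in \eqref{eq:var}, and compare with \eqref{eq:resp} using $F'\ge\kappa$. This proves (i).

For (ii), put $h=N^{-1/2}$ and $\phi_k=\min\{1,\max\{0,\xi/h-k\}\}$ for $k\in\mathbb Z$. Only finitely many of these functions are nonconstant, and $0\le\nabla_e\phi_k\le Kh$. For any networks $g$ and $g'$,
\[
\xi(g)-\xi(g')=h\sum_k\big(\phi_k(g)-\phi_k(g')\big).
\]
All terms have the same sign, and at most two have absolute value outside $\{0,1\}$. Hence
\[
|\xi(g)-\xi(g')|\le2h+h\sum_k\big(\phi_k(g)-\phi_k(g')\big)^2.
\]
Draw $g$ and $g'$ independently from $\pi_s$. By Jensen's inequality and (i),
\[
\pi_s\big(|\xi-\pi_s(\xi)|\big)\le2h+2h\sum_k\Var_{\pi_s}(\phi_k)\le2h+Ch^2\sum_k\frac d{ds}\pi_s(\phi_k)=2h+Ch\frac d{ds}\pi_s(\xi).\qed
\]

\subsection{Proof of Theorem \ref{thm:indep}}
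Run the true process $G_t$ and the process $G^*_t$ that defines $\nu_s$ with the same meetings and marks. Start from a stationary law of the joint chain. Its marginals are $\pi_s$ and $\nu_s$. Let $p_e$ be the probability that the two networks differ on $[e]$.

While they agree on $[e]$, a meeting of $f\in[e]$ separates them with probability at most $\kappa^{-1}\sum_x|M_f^x(G_t)-m_f^x(s)|$. Proposition \ref{prop:fr}(ii) applies to each $M_f^x$. So the expected number of separations on $[e]$ during $[0,1]$ is at most $C\delta_e(s)$.

If the networks differ on $[e]$ at time $1$, then either a separation occurred, or they differed at time $0$ and the pair was not reset. Therefore
\[
p_e\le(1-p_0)p_e+C\delta_e(s),
\]
which gives $p_e\le C\delta_e(s)$.

Since $|m_f^x|\le K$, we have $\int_I\delta_e(s)\,ds\le(|I|+8K)N^{-1/2}$. The two integrated bounds follow from
\begin{equation}\label{eq:consistency}
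d(\pi_s,\nu_s)\le N^{-2}\sum_ep_e,\qquad |m_e^x(s)-\nu_s(M_e^x)|\le\sum_fc_{ef}\,p_f,
\end{equation}
together with $\sum_fc_{ef}\le K$. \qed

\subsection{Proof of Theorem \ref{thm:sbm}}
Throughout, $N$ is large enough that every type has at least two agents, and $I$ is enlarged when needed to contain a neighborhood of $s$.

\medskip\noindent\textbf{Step 1: basic estimates.}
The motif part of $M_{ij}$ is a sum over maps $\varphi$ that send some link $kl\in m$ to $ij$. A further link $f\notin[ij]$ lies in $\varphi(m)$ for $O(N^{n_m-3})$ of these maps if it shares an agent with $ij$, and for $O(N^{n_m-4})$ otherwise. The neighborhood part of $M_{ij}$ is an average of $\partial_{\theta_j}u_{\theta_i}$ over a segment of length $1/N$. Another link of $i$ raises it by an amount in $[0,C/N]$.

Thus Assumption \ref{A:comp} holds, and $c_{ef}$ is $O(1/N)$ for links that share an agent and $O(1/N^2)$ otherwise. This gives Assumption \ref{A:diffuse} with $K$ independent of $N$. Independence of pairs and Chebyshev's inequality for ${\bf z}_i/N$ give, uniformly in $P$,
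\begin{equation}\label{eq:mean}
\SBM_N(P)(M_{ij}^x)=\bar M^x_{\theta_i\theta_j}(P)+O(\varepsilon_N).
\end{equation}
The map $(s,P)\mapsto R_s(P)$ is $C^1$, and so Lipschitz for $s\in I$. Also, $d(\SBM_N(P),\SBM_N(Q))\le C|P-Q|$.

By symmetry, $m^x_{ij}(s)$ depends only on the two types, so $\nu_s=\SBM_N(Q^N(s))$ for some kernel $Q^N(s)$. Put
\[
\bar m(s)=\sum_{\theta,\theta',x}m^x_{\theta\theta'}(s),\qquad \delta(s)=N^{-1/2}\big(1+\bar m'(s)\big).
\]
The function $\bar m$ is nondecreasing and bounded uniformly in $N$, and $\delta_e\le2\delta$. Theorem \ref{thm:indep} gives $|P^N(s)-Q^N(s)|\le C\delta(s)$. By \eqref{eq:consistency} and \eqref{eq:mean}, the numbers $m^x_{\theta\theta'}(s)$ that define $Q^N(s)$ are within $C(\delta(s)+\varepsilon_N)$ of $\bar M^x_{\theta\theta'}(Q^N(s))$. The stationary law of a pair is Lipschitz in these numbers. Hence
\begin{align}
d\big(\pi_s^N,\SBM_N(P^N(s))\big)&\le C\delta(s),\label{eq:E1}\\
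|P^N(s)-R_s(P^N(s))|&\le C(\delta(s)+\varepsilon_N).\label{eq:E2}
\end{align}
Integrating \eqref{eq:E1} proves the first claim in (i).

If $s^-\le s\le s^+$, Lemma \ref{lem:compare} gives $d(\pi^N_s,\pi^N_{s^+})\le C|P^N(s^+)-P^N(s^-)|$. So for any kernel $P$,
\begin{equation}\label{eq:E3}
d\big(\pi^N_s,\SBM_N(P)\big)\le C\big(\delta(s^+)+|P^N(s^+)-P|+|P^N(s^-)-P|\big).
\end{equation}
Finally, fix $s$ and let $\Omega(h)=\bar m(s+h)-\bar m(s-h)$. By the mean value theorem, for each $h>0$ there are $s^-\in[s-2h,s-h]$ and $s^+\in[s+h,s+2h]$ with
\begin{equation}\label{eq:good}
\delta(s^\pm)\le N^{-1/2}\big(1+\Omega(2h)/h\big).
\end{equation}

\medskip\noindent\textbf{Step 2: convergence.}
Take $h=N^{-1/4}$ in \eqref{eq:good}. This gives subsidies $s_N^\pm\to s$ with $\delta(s_N^\pm)\to0$. By \eqref{eq:E2}, every limit point of $P^N(s_N^\pm)$ lies in ${\cal E}(s)$. If ${\cal E}(s)$ is a single point, \eqref{eq:E3} proves (iii).

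In general, $P^N(\cdot)$ is nondecreasing by Lemma \ref{lem:compare}. Helly's selection theorem gives a subsequence that converges pointwise to a nondecreasing $P(\cdot)$. If $P(\cdot)$ is continuous at $s$, monotonicity gives $P^N(s_N^\pm)\to P(s)$. So $P(s)\in{\cal E}(s)$, and \eqref{eq:E3} gives the convergence in (ii).

By bounded convergence, the second integral in (i) tends to zero along this subsequence. Every sequence has such a subsequence, so it tends to zero along the full sequence.

\medskip\noindent\textbf{Step 3: stability.}
A monotone function is differentiable almost everywhere. Let $s$ be such a point for $P(\cdot)$, and put $v=P'(s)\ge0$. The kernel $P(s)$ is interior, because all transition rates of a pair are positive.

By \eqref{eq:Mbar}, $\bar M^x$ has nonnegative derivatives in $(\psi,\mu)$, and $\bar M^1\ge\bar M^0$. The chain of a single pair therefore preserves increasing functions. The derivation of \eqref{eq:resp} applies to this chain and to each of its parameters. It shows that $\psi$ and $\mu$ have nonnegative derivatives in each marginal utility, and strictly positive derivatives in $s$. Thus $DR_s\ge0$ and $\partial_sR_s>0$ entrywise.

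Differentiating $P(s')=R_{s'}(P(s'))$ along continuity points $s'\to s$ gives
\[
v=DR_s\,v+\partial_sR_s.
\]
Hence $v>0$ and $DR_s\,v<v$ in every coordinate. So $DR_s$ is a strict contraction in the maximum norm weighted by $v$, and $P(s)$ is stable.

\medskip\noindent\textbf{Step 4: the rate.}
Keep the same $s$, and let constants depend on it. Since $\mathrm{Id}-DR_s$ is invertible,
\[
|Q-P(s)|\le C|Q-R_s(Q)|
\]
for all $Q$ in a neighborhood of $P(s)$. By continuity and monotonicity, there is $h_0>0$ such that $P^N(s')$ lies in this neighborhood for all $|s'-s|\le2h_0$ and all large $N$. For $\varepsilon_N\le h\le h_0$, choose $s^\pm$ as in \eqref{eq:good}. Then \eqref{eq:E2} gives
\begin{equation}\label{eq:boot}
|P^N(s^\pm)-P(s)|\le C\big(h+\varepsilon_N\Omega(2h)/h\big).
\end{equation}

The monotone coupling and the bound $\sum_fc_{ef}\le K$ give
\[
\Omega(h)\le\bar m(s^+)-\bar m(s^-)\le C|P^N(s^+)-P^N(s^-)|.
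\]
Combining the last two displays, for some $C_1\ge1$,
\[
\frac{\Omega(h)}h\le C_1+\frac{C_1\varepsilon_N}{h}\cdot\frac{\Omega(2h)}{2h}.
\]
Let $h_N=2C_1\varepsilon_N$. For $h_N\le h\le h_0$, the coefficient $C_1\varepsilon_N/h$ is at most $1/2$. For $h>h_0$, we have $\Omega(h)/h\le C/h_0$. Downward induction over $h=2^kh_N$ therefore bounds $\Omega(2h_N)/h_N$ by a constant.

With $h=h_N$, the right sides of \eqref{eq:good} and \eqref{eq:boot} are $O(\varepsilon_N)$. By \eqref{eq:E3}, so is $d(\pi_s^N,\SBM_N(P(s)))$. \qed

\subsection{Proof of Proposition \ref{prop:rate}}
The out-degree $D$ of an agent satisfies
\[
\mathbb P(D=k)\propto\binom{N-1}{k}e^{sk+k(k-1)/(2N)}.
\]
The function $H(\psi)+s\psi+\psi^2/2$ has second derivative $1-1/(\psi(1-\psi))\le-3$. Let $\psi\in(0,1)$ be its maximizer. By Stirling's formula and Laplace's method, $(D-N\psi)/\sqrt N$ converges in law to a centered normal variable with variance
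\[
\tau^2=\Big(\frac1{\psi(1-\psi)}-1\Big)^{-1}>\psi(1-\psi).
\]

Suppose that $d(\pi_s^N,\nu_N)=o(N^{-1/2})$ along a subsequence, where $\nu_N$ has independent pairs. Under an optimal coupling, some agent has degrees $D$ and $D^*$ with $\E|D-D^*|=o(\sqrt N)$. Then $D^*$ has the same normal limit, so $\liminf\Var(D^*)/N\ge\tau^2$. But $D^*$ is a sum of $N-1$ independent indicators with $\E D^*/N\to\psi$. Hence $\limsup\Var(D^*)/N\le\psi(1-\psi)$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:potential}}
For any law $\nu$ on ${\cal G}_N$,
\begin{equation}\label{eq:gibbs}
\KL(\nu\,\|\,\pi^N_s)=N^2\zeta_N(s)-\nu(\Phi_N+s|g|)-H(\nu).
\end{equation}
For $\nu=\SBM_N(P)$, the right side is $N^2(\zeta_N(s)-\Gamma_s(P)+o(1))$, uniformly in $P$. This uses only the continuity of the $u_\theta$. Since relative entropy is nonnegative, $\liminf\zeta_N(s)\ge\max_P\Gamma_s(P)$.

For the upper bound, take $s'=s_N^+$ from Step 2 above, and use \eqref{eq:gibbs} at $s'$ with $\nu=\pi^N_{s'}$. By subadditivity, $H(\pi^N_{s'})\le H(\SBM_N(P^N(s')))$. Since $|\nabla_e\Phi_N|\le K$, the bound \eqref{eq:E1} gives
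\[
\zeta_N(s')\le\Gamma_{s'}(P^N(s'))+C\delta(s')+o(1).
\]
Both $\zeta_N$ and $\max_P\Gamma_s(P)$ are $1$-Lipschitz in $s$, so (i) follows.

Next I show that, for every law $\nu$ and every $\epsilon>0$,
\begin{equation}\label{eq:transport}
d(\nu,\pi_s^N)\le\Delta_N(\epsilon)+\frac{\KL(\nu\,\|\,\pi^N_s)}{\epsilon N^2},\qquad \Delta_N(\epsilon):=\rho_N(s+\epsilon)-\rho_N(s-\epsilon).
\end{equation}
Let $|\nabla_e\phi|\le1$ for all $e$, and let $0\le\alpha\le\epsilon$. The law $\pi^\alpha\propto e^{\alpha\phi}\pi_s^N$ is stationary for the game with utilities $U_i+\alpha\phi$. Lemma \ref{lem:compare} gives $\pi^\alpha(\phi)\le\pi^N_s(\phi)+N^2\Delta_N(\epsilon)$. Since $\pi^\alpha(\phi)$ is the derivative of $\log\pi^N_s(e^{\alpha\phi})$ in $\alpha$,
\[
\epsilon\,\nu(\phi)\le\KL(\nu\,\|\,\pi^N_s)+\log\pi^N_s(e^{\epsilon\phi})\le\KL(\nu\,\|\,\pi^N_s)+\epsilon\,\pi^N_s(\phi)+\epsilon N^2\Delta_N(\epsilon).
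\]
Kantorovich duality now gives \eqref{eq:transport}.

The functions $\zeta_N$ are convex, with $\zeta_N'=\rho_N$. If $\zeta$ is differentiable at $s$, it follows that $\limsup_N\Delta_N(\epsilon)\to0$ as $\epsilon\to0$. By \eqref{eq:transport}, at such a point
\begin{equation}\label{eq:implication}
\KL(\nu_N\,\|\,\pi_s^N)=o(N^2)\quad\Longrightarrow\quad d(\nu_N,\pi_s^N)\to0.
\end{equation}
By \eqref{eq:gibbs} and (i), this applies to $\SBM_N(P^*)$ for every maximizer $P^*$. Block models with distinct kernels stay a positive distance apart, because all type shares are positive. So the maximizer is unique, and convergence holds. Conversely, a unique maximizer makes $\zeta$ differentiable by the envelope theorem. A convex function is differentiable outside a countable set.

Outside that set, $P^N(s)$ converges to the maximizer along the full sequence. Steps 2--4 above use convergence of $P^N(\cdot)$ only on a dense set, so they give the rate in (ii).

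For (iii), use tildes for the new game. Since $\tilde\Phi_N\le\Phi_N$, and the lower bound above needs only continuity,
\[
\limsup\tilde\zeta_N(s)\le\Gamma_s(P^*)=\tilde\Gamma_s(P^*)\le\max_P\tilde\Gamma_s(P)\le\liminf\tilde\zeta_N(s).
\]
So these quantities are all equal. Moreover,
\[
\KL(\tilde\pi^N_s\,\|\,\pi^N_s)=\tilde\pi^N_s(\tilde\Phi_N-\Phi_N)+N^2(\zeta_N(s)-\tilde\zeta_N(s))\le o(N^2).
\]
If $P^*$ is unique, \eqref{eq:implication} and (ii) finish the proof. \qed

\subsection{Proof of Proposition \ref{prop:concave}}
For a kernel $P$, let $y_{\theta'}=\sum_\theta w_\theta\psi_{\theta\theta'}$. By the triangle inequality, the terms of $\Gamma_0(P)$ other than entropy sum to at most
\[
a\Big(\frac{y_1^2}6+\frac{y_2^2}3-\frac{|y_1-2y_2|}3\Big).
\]
This function is convex on each side of the line $y_1=2y_2$. Its maximum over $[0,1]^2$ is therefore attained at a corner or at $(1,1/2)$, and equals $a/4$. The entropy term is at most $\log2$. Hence $\max_P\Gamma_0(P)\le a/4+\log2$.

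Now let everyone link to all agents of type $1$ and to a fixed half of the agents of type $2$. This network has potential $(a/3+o(1))N^2$. So $\liminf\zeta_N(0)\ge a/3>a/4+\log2$.

Since $H(\pi_0^N)\le N^2\log2$, we also get $\liminf N^{-2}\pi_0^N(\Phi_N)\ge a/3-\log2>a/4$. Under every block model, the expectation of $N^{-2}\Phi_N$ is at most $a/4+o(1)$, uniformly in $P$. As $\nabla_e\Phi_N$ is bounded, the distance to these models cannot vanish along any subsequence. \qed

\subsection{Proof of Proposition \ref{prop:transitions}}
By Lemma \ref{lem:compare}, the expected density of $M'$ at $s$ lies between $\rho_N(s-\epsilon)$ and $\rho_N(s+\epsilon)$. This gives (i).

For (ii), the equilibria at $s$ are the solutions of $S(\psi)=s$, with $\mu=\psi^2$. Since $\bar M$ is bounded, $S$ tends to $-\infty$ at $0$ and to $+\infty$ at $1$. If $S$ is strictly increasing, the equilibrium is unique and continuous in $s$, and Theorem \ref{thm:sbm}(iii) applies.

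Conversely, suppose that some limit $\psi(\cdot)$ has no jump. Then $S(\psi(s))=s$ for every $s$. So $\psi(\cdot)$ is continuous and strictly increasing, with limits $0$ and $1$. Its inverse is $S$, which is therefore strictly increasing. \qed

\subsection{Proof of Proposition \ref{prop:selection}}
Fix a large integer $p$, and set $u=0$. The motif consists of the link $12$ and a disjoint star in which node $3$ links to $p$ further nodes. In the first game, nodes $1$ and $3$ both have value $p/(2(p+1))$. In the second, node $1$ has value $p/2$ and node $3$ has value $0$. In both games, \eqref{eq:Mbar} gives $\bar M(\psi)=p\psi^p/2$. By monotonicity in $s$, it suffices to treat the first game at $s=1/10$ and the second at $s=0$.

\medskip\noindent\textbf{The first game.}
This is a potential game. After optimizing over $\mu$,
\[
\Gamma_{1/10}(\psi)=\frac{p}{2(p+1)}\psi^{p+1}+\frac{\psi}{10}+H(\psi).
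\]
The last two terms have maximum $\log(1+e^{1/10})>0.74$, and they sum to less than $0.71$ on $[2/3,1]$. The first term vanishes uniformly on $[2/3,0.98]$ as $p\to\infty$. On $[0.98,1]$, the whole expression is at most $0.6+H(0.98)<0.71$.

For large $p$, every maximizer is thus below $2/3$. The right derivative of $\zeta$ is the largest maximizer. By convexity, $\limsup\rho_N(1/10)\le2/3$.

\medskip\noindent\textbf{The second game.}
Let $d_k$ be the out-degree of agent $k$. Then $M_e\ge0$, and
\[
M_e=\frac p{2N}\sum_k(d_k/N)^p+O(1/N).
\]
Write $\pi=\pi_0^N$ and $n=N(N-1)$. Let $Y$ be the number of absent links, and put $y_0=\lfloor n/(2p)\rfloor$ and $B=\{Y\le y_0\}$. It suffices to show that $\pi(B)\to1$.

First, $B$ is hard to leave. Since $(1-1/(2p))^p>1/2$, Jensen's inequality gives $M_e\ge p/4$ on $B$ for large $N$. Absent links are added at rate at least $1/2$, and on $B$ present links are removed at rate at most $e^{-p/4}$. In stationarity, the flows between the levels $y$ and $y+1$ balance. So for $y<y_0$,
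\[
\frac{y+1}2\,\pi(Y=y+1)\le ne^{-p/4}\,\pi(Y=y).
\]
Iterating over $n/(4p)\le y<y_0$ gives, for large $p$ and then large $N$,
\begin{equation}\label{eq:exit}
\pi(Y=y_0)\le\big(8pe^{-p/4}\big)^{n/(4p)-2}\le e^{-n/20}.
\end{equation}

Second, $B$ is comparatively easy to enter. Put $T=\log(16p)$, and fix a set of $\lceil4TN/p\rceil$ agents. Let $E$ be the event that each link controlled by these agents has a meeting in $[0,1]$, and that all its marks in $[0,1+T]$ are at most $1/2$. For one link, this has probability $(1-e^{-1/2})e^{-(1+T)/2}$. Hence $\mathbb P(E)\ge\exp(-C_0nT^2/p)$ for large $N$, where $C_0$ is an absolute constant.

On $E$, these links are present throughout $[1,1+T]$. During that interval, $M_e\ge2T-o(1)\ge T$ for every $e$. Any other link is then present at time $1+T$ if it has a meeting in $[1,1+T]$ and its last mark there is at most $F(T)$. This event is independent of $E$ and has probability at least $1-2e^{-T}=1-1/(8p)$. By Markov's inequality, from any initial network,
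\[
\mathbb P(G_{1+T}\in B)\ge\tfrac34\,\mathbb P(E)\ge e^{-n/40}
\]
for large $p$ and then large $N$.

Finally, run the process in stationarity. Every exit from $B$ starts at level $y_0$ and occurs at rate at most $n$. By \eqref{eq:exit},
\[
\pi(B^c)\,e^{-n/40}\le\mathbb P(G_0\notin B,\ G_{1+T}\in B)=\mathbb P(G_0\in B,\ G_{1+T}\notin B)\le(1+T)\,n\,e^{-n/20}.
\]
Thus $\pi(B)\to1$, and $\liminf\rho_N(0)\ge1-1/(2p)\ge3/4$. \qed

\end{document}
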